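\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The heat flow, the GAF, and an elliptic Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall, Ho, Jalowy, and Kabluchko showed that the heat flow preserves the law of
the Gaussian analytic function (GAF), up to a dilation and a Gaussian factor.
We give a short, self-contained proof. Parseval's identity turns the covariance
of the heat-evolved GAF into the moment generating function of one complex
Gaussian variable. We then deduce the convergence of the heat flow from the same
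formula, by scaling. The argument needs no asymptotics of Hermite polynomials,
no theory of order and type, and no representation theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a simpler proof of the main theorem of Hall, Ho, Jalowy, and
Kabluchko \cite{HHJK}. That theorem concerns the plane \emph{Gaussian analytic
function} (GAF) \cite{HKPV}, the random entire function
\begin{equation}\label{eq:GAF}
G(z)=\sum_{n=0}^{\infty}\xi_n e_n(z),\qquad e_n(z)=\frac{z^n}{\sqrt{n!}}.
\end{equation}
Here the $\xi_n$ are independent, each with the standard complex Gaussian law
\[
d\mu(w)=\pi^{-1}e^{-|w|^2}\,dw,
\]
where $dw$ is area measure on $\C$.

\subsection{The heat operator}

Write $D=d/dz$. For an entire function $F$ and a complex time $\tau$, we set
\begin{equation}\label{eq:heat}
(e^{-\tau D^2/2}F)(z)=\sum_{k=0}^{\infty}\frac{(-\tau/2)^k}{k!}\,D^{2k}F(z)
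\end{equation}
whenever the series converges. On polynomials the sum is finite. For $G$, its
convergence is part of what has to be proved. We take $\tau$ in the open unit
disk $\D$ and use throughout the abbreviation
\[
s=\sqrt{1-|\tau|^2}.
\]

\subsection{Invariance of the Gaussian analytic function}

Let $\mathcal Z(F)$ be the point process of zeros of $F$, counted with
multiplicity. The following result is \cite[Theorem 1.1]{HHJK}.

\begin{theorem}\label{thm:main}
Almost surely, the series \eqref{eq:heat} with $F=G$ converges absolutely and
uniformly on compact sets of $(z,\tau)\in\C\times\D$. For each $\tau\in\D$, the
random entire function
\begin{equation}\label{eq:V}
(V_\tau G)(z)=s^{1/2}\,e^{\bar\tau z^2/2}\,(e^{-\tau D^2/2}G)(sz)
\end{equation}
has the same law as $G$. Consequently,
\[
\frac{\mathcal Z(e^{-\tau D^2/2}G)}{\sqrt{1-|\tau|^2}}
=\mathcal Z(V_\tau G)\overset{d}{=}\mathcal Z(G).
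\]
\end{theorem}

In \cite{HHJK}, convergence and invariance are established separately.
Convergence \cite[Theorem 2.2]{HHJK} rests on the large-degree asymptotics of
Hermite polynomials in the complex plane, together with the formulas for the
order and type of an entire function in terms of its coefficients. Invariance is
then proved in two ways. The first applies Mehler's formula, which is rederived
there from the heat flow of a Gaussian \cite[Example 2.10]{HHJK}. The second
quotes the unitarity of the metaplectic representation
\cite[Chapter 4]{Folland}. Both depend on the convergence theorem.

We reverse the order. We first evaluate the series that is to be the covariance
(Lemma \ref{lem:key}). This involves the heat flow of monomials only, so no
existence theory is needed. The mere finiteness of the answer then implies
convergence (Proposition \ref{prop:conv}), and its value identifies the law
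(Section \ref{sec:GAF}).

\subsection{Connection to elliptic Gaussian variables}

The heat operator multiplies $z\mapsto e^{zw}$ by $e^{-\tau w^2/2}$. In a second
moment computation, it therefore replaces the circular Gaussian measure $\mu$ by
$|e^{-\tau w^2/2}|^2\,d\mu(w)$. After normalization and scaling, this is the law
of a centered elliptic Gaussian variable $Z$ with
\begin{equation}\label{eq:moments}
\E|Z|^2=1,\qquad \E Z^2=-\bar\tau .
\end{equation}
Theorem \ref{thm:main} comes down to the fact that the normalized exponentials
$e^{zZ}/\E e^{zZ}$ have inner products $e^{z\bar\zeta}$, whatever the value of
$\E Z^2$.

The ingredients are classical. Lemma \ref{lem:key} is a form of Mehler's
formula, and deriving that formula by Gaussian integration in the
Segal--Bargmann space $L^2_{\mathrm{hol}}(\mu)$ \cite{Bargmann} is a known
method; see, for example, \cite[Section 8.3]{MMSSV}. The generating function we
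integrate is the kernel of \cite[Theorem 2.5]{HHJK}, and the regrouping of a
double series and the final comparison of covariances are also as in
\cite{HHJK}. Normalized exponentials are the Wick exponentials of
\cite[Chapter 3]{Janson}. Elliptic Gaussian weights were tied to Hermite
polynomials by van Eijndhoven and Meyers \cite{vEM} and to the complex-time heat
operator by Driver, Hall, and Kemp \cite{DHK}. Assiotis \cite{Assiotis} and Hall
and Vu \cite{HallVu} have recently used them to study zeros of heat-evolved
polynomials. In those four papers the weight is placed on the variable $z$,
whereas here it is placed on the generating variable $w$. Our contribution is
the observation that one expectation in $w$ yields both halves of Theorem
\ref{thm:main}. None of the cited results is used in the proof.

\section{Heat flow on entire functions}

In this section the functions under consideration are deterministic. We treat
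monomials first and then pass to power series.

\subsection{The flow of the monomials}

For $z,\tau\in\C$, let
\begin{equation}\label{eq:h}
h_n(z,\tau)=(e^{-\tau D^2/2}e_n)(z)
=\sqrt{n!}\sum_{j+2k=n}\frac{z^j}{j!}\,\frac{(-\tau/2)^k}{k!}.
\end{equation}
Multiplying the series of $e^{zw}$ and $e^{-\tau w^2/2}$ gives
\begin{equation}\label{eq:gen}
\sum_{n=0}^\infty h_n(z,\tau)\,e_n(w)=e^{zw-\tau w^2/2}.
\end{equation}
We also recall Parseval's identity. If $A=\sum a_ne_n$ and $B=\sum b_ne_n$ are
entire functions in $L^2(\mu)$, then $(a_n)$ and $(b_n)$ are square summable and
\begin{equation}\label{eq:parseval}
\sum_{n=0}^\infty a_n\overline{b_n}=\int_\C A\overline{B}\,d\mu .
\end{equation}
(For $A=B$, integrate first over the circles $|w|=r$ and use
$\int_0^\infty r^{2n}e^{-r^2}2r\,dr=n!$. Then polarize.)

\begin{lemma}\label{lem:key}
Let $\tau\in\D$. The sequence $(h_n(z,\tau))_{n\ge0}$ is square summable for
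every $z\in\C$, and for all $z,\zeta\in\C$,
\begin{equation}\label{eq:key}
s\sum_{n=0}^\infty h_n(sz,\tau)\,\overline{h_n(s\zeta,\tau)}
=\exp\Big\{z\bar\zeta-\frac{\bar\tau z^2}{2}-\frac{\tau\bar\zeta^2}{2}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\tau=|\tau|e^{i\theta}$. In the coordinates $w=e^{-i\theta/2}(x+iy)$,
\[
s\,|e^{-\tau w^2/2}|^2\,d\mu(w)
=\frac{s}{\pi}\,e^{-(1+|\tau|)x^2-(1-|\tau|)y^2}\,dx\,dy .
\]
This is a Gaussian probability measure, since $s^2=(1+|\tau|)(1-|\tau|)$. Under
it, $sx$ and $sy$ are independent and centered, with variances $(1-|\tau|)/2$
and $(1+|\tau|)/2$. Hence $Z=sw$ satisfies \eqref{eq:moments}. Now
$\E e^{L}=e^{\E L^2/2}$ for every linear combination $L$ of $x$ and $y$ with
complex coefficients. Taking $L=zZ+\bar\zeta\bar Z$, we get
\[
s\int_\C e^{szw-\tau w^2/2}\;\overline{e^{s\zeta w-\tau w^2/2}}\;d\mu(w)
=\E e^{zZ+\bar\zeta\bar Z}
=\exp\Big\{z\bar\zeta-\frac{\bar\tau z^2}{2}-\frac{\tau\bar\zeta^2}{2}\Big\}.
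\]
The case $\zeta=z$ shows that the functions \eqref{eq:gen} lie in $L^2(\mu)$.
Both claims now follow from \eqref{eq:parseval}.
\end{proof}

\subsection{Convergence of the heat series}

Lemma \ref{lem:key} shows that $h_n(z,\tau)$ is bounded in $n$. Because $h_n$ is
homogeneous in $(z,\sqrt\tau)$, boundedness at a slightly larger time gives
geometric decay. This is the only estimate we need.

\begin{proposition}\label{prop:conv}
Let $F=\sum c_ne_n$, where $\sum|c_n|q^n<\infty$ for every $q\in(0,1)$. Then the
series \eqref{eq:heat} converges absolutely and uniformly on compact subsets of
$\C\times\D$, and
\begin{equation}\label{eq:termwise}
(e^{-\tau D^2/2}F)(z)=\sum_{n=0}^\infty c_n\,h_n(z,\tau).
\end{equation}
\end{proposition}

\begin{proof}
Fix $r>0$ and $0<t<1$, and choose $q\in(\sqrt t,1)$. By \eqref{eq:h} and Lemma
\ref{lem:key}, applied at time $-t/q^2\in\D$,
\[
h_n(r,-t)=q^n\,h_n(r/q,-t/q^2)\le Cq^n ,
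\]
with $C$ independent of $n$. For $|z|\le r$ and $|\tau|\le t$, the double series
\[
\sum_{n,k\ge0}c_n\,\frac{(-\tau/2)^k}{k!}\,D^{2k}e_n(z)
\]
is dominated term by term by
\[
\sum_{n,k\ge0}|c_n|\,\frac{(t/2)^k}{k!}\,D^{2k}e_n(r)
=\sum_{n\ge0}|c_n|\,h_n(r,-t)\le C\sum_{n\ge0}|c_n|q^n<\infty .
\]
It thus converges absolutely and uniformly there, and may be summed in either
order. Summing first over $n$ gives \eqref{eq:heat}, and summing first over $k$
gives \eqref{eq:termwise}.
\end{proof}

\begin{remark}
Although we do not need this, the proposition gives the whole range of
convergence in \cite[Theorem 2.2]{HHJK}. Suppose $F$ is entire and
$|F(z)|\le Ce^{|z|^2/2}$. Then $F(q\,\cdot)\in L^2(\mu)$ for all $q\in(0,1)$. By
\eqref{eq:parseval}, $(c_nq^n)$ is bounded for all such $q$, so the proposition
applies. After a dilation, the bound $|F(z)|\le Ce^{\sigma|z|^2}$ with
$\sigma>0$ gives convergence for $|\tau|<1/(2\sigma)$.
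\end{remark}

\section{The GAF under the heat flow}\label{sec:GAF}

We now apply the preceding section to the random coefficients in
\eqref{eq:GAF}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $q\in(0,1)$, we have $\E\sum|\xi_n|q^n\le(1-q)^{-1}$. Letting $q$ increase
to $1$ along a sequence, we see that $G$ almost surely satisfies the hypothesis
of Proposition \ref{prop:conv}. This proves the first assertion. It also shows
that $V_\tau G$ is entire and that
\[
(V_\tau G)(z)=\sum_{n=0}^\infty\xi_nf_n(z),\qquad
f_n(z)=s^{1/2}e^{\bar\tau z^2/2}h_n(sz,\tau).
\]
In this notation, \eqref{eq:key} reads
\[
\sum_{n=0}^\infty f_n(z)\overline{f_n(\zeta)}=e^{z\bar\zeta}.
\]
If $(b_n)$ is square summable, then $\sum b_n\xi_n$ has the law of
$(\sum|b_n|^2)^{1/2}\xi_0$. Thus every finite linear combination
$\sum_j\alpha_j(V_\tau G)(z_j)$ has the law of
\[
\Big(\sum_{j,l}\alpha_j\overline{\alpha_l}\,e^{z_j\overline{z_l}}\Big)^{1/2}\xi_0,
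\]
which does not depend on $\tau$. By the Cram\'er--Wold theorem, $V_\tau G$ and
$V_0G=G$ have the same finite-dimensional distributions. They therefore have the
same law, because point evaluations generate the Borel $\sigma$-algebra of the
space of entire functions with locally uniform convergence.

Finally, $F\mapsto\mathcal Z(F)$ is vaguely continuous on $\{F\not\equiv0\}$ by
Hurwitz's theorem, so $\mathcal Z(V_\tau G)\overset{d}{=}\mathcal Z(G)$. The
factor $s^{1/2}e^{\bar\tau z^2/2}$ in \eqref{eq:V} never vanishes, so
$\mathcal Z(V_\tau G)=s^{-1}\mathcal Z(e^{-\tau D^2/2}G)$.
\end{proof}

\begin{remark}
The proof accounts for each part of \eqref{eq:V}. The constant $s^{1/2}$ makes
the weight $|e^{-\tau w^2/2}|^2\,d\mu(w)$ a probability measure. The dilation by
$s$ makes $\E|Z|^2$ equal to $1$. The factor $e^{\bar\tau z^2/2}$ is
$1/\E e^{zZ}$. The weight has finite mass exactly when $|\tau|<1$.
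\end{remark}

\end{document}
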